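\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ko}{\mathcal{K}_o}
\newcommand{\cp}{c^{\Psi}_{\rm EHZ}}
\newcommand{\ce}{c_{\rm EHZ}}
\newcommand{\pp}{\mathfrak{p}(\Psi)}
\newcommand{\om}{\omega_0}
\newcommand{\Sp}{{\rm Sp}(2n,\R)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{The optimal exponent in the Brunn-Minkowski type inequality for extended symplectic capacities of convex domains, and a logarithmic inequality for the Ekeland-Hofer-Zehnder capacity}
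\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Lu proved that the extended Ekeland-Hofer-Zehnder capacity attached to a symplectic matrix $\Psi$ satisfies the $L_p$ Brunn-Minkowski inequality for $p\ge1$. For every $\Psi$ we find all real $p$ for which this inequality holds, and all cases of equality. If $1$ is not an eigenvalue of $\Psi$ and $\om(z,\Psi z)\ge0$ for all $z$, the optimal exponent is $1-\cot^2(\theta/4)\le0$, where $\theta$ is the largest argument of an eigenvalue of $\Psi$. For all other $\Psi$ it is $1$. We then deduce the logarithmic Brunn-Minkowski inequality for the classical Ekeland-Hofer-Zehnder capacity of centrally symmetric convex bodies, and sharp inequalities with negative exponents under cyclic symmetry.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:1}

We identify $\R^{2n}$ with $\C^n$, write $J$ for multiplication by $i$ and $I$ for the identity, and use the symplectic form $\om(x,y)=\langle Jx,y\rangle$. Let $\Ko$ be the class of compact convex sets in $\R^{2n}$ having $0$ as an interior point. For $D\in\Ko$, the support function, the polar body and the outer normal cone at $x\in D$ are
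$$
h_D(u)=\max_{x\in D}\langle x,u\rangle,\qquad D^\circ=\{h_D\le1\},\qquad N_D(x)=\{u\,|\,\langle x,u\rangle=h_D(u)\}.
$$
If $\mu$ is a probability measure and $\phi$ is a function with positive upper and lower bounds, put
$$
M_p(\phi;\mu)=\Big(\int\phi^p\,d\mu\Big)^{1/p}\quad(p\ne0),\qquad M_0(\phi;\mu)=\exp\int\log\phi\,d\mu .
$$
This mean increases strictly with $p$ unless $\phi$ is constant almost everywhere. The mean of two numbers $a,b>0$ with weights $1-\lambda$ and $\lambda$ is written $M_{p,\lambda}(a,b)$. For $D,K\in\Ko$, $p\in\R$ and $0<\lambda<1$, the \textsf{$L_p$ combination} of $D$ and $K$ is
$$
[D,K]_{p,\lambda}=\{x\,|\,\langle x,u\rangle\le M_{p,\lambda}(h_D(u),h_K(u))\ \ \forall u\ne0\}\in\Ko .
$$
For $p\ge1$ it is Firey's $p$-sum of $(1-\lambda)^{1/p}D$ and $\lambda^{1/p}K$. For $p=0$ it is the logarithmic combination of \cite{BLYZ}.

To each $\Psi\in\Sp$ Jin and Lu \cite{JL19} attached an extended Ekeland-Hofer-Zehnder capacity $\cp$, which for $\Psi=I$ is the classical capacity $\ce$. Section~\ref{sec:2} recalls this capacity and its carriers. Our subject is the inequality
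\begin{equation}\label{BM}
\cp([D,K]_{p,\lambda})^{1/2}\ \ge\ M_{p,\lambda}\big(\cp(D)^{1/2},\,\cp(K)^{1/2}\big).
\end{equation}
By homogeneity one may assume that $D$ and $K$ both have capacity $1$, so \eqref{BM} becomes stronger as $p$ decreases. For $p\ge1$ it was proved by Artstein-Avidan and Ostrover \cite{AAO08} when $\Psi=I$, and by Jin and Lu \cite[Theorem~1.1]{JL23} for all $\Psi$. Kerman and Liang \cite{KL} showed that the inequality with $p=1$ fails for the higher Gutt-Hutchings capacities; see also \cite{Ch26}.

For the volume, the range $0\le p<1$ is the subject of the log-Brunn-Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang, who settled it for centrally symmetric bodies in the plane \cite{BLYZ}. Xi and Leng \cite{XL} treated planar bodies in dilation position. The recent preprints \cite{OAI} and \cite{LSX} give proofs in all dimensions, for centrally symmetric bodies and for bodies with centroid $0$ respectively, and \cite{LLS} transfers the inequality to the first Dirichlet eigenvalue and other functionals. We do not use these results. As far as we know, no inequality with $p<1$ has been proved for the Ekeland-Hofer-Zehnder capacity in dimension greater than two. The next two subsections state such inequalities, with optimal exponents.

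\subsection{The optimal exponent for the $\cp$-capacity of convex bodies}

\begin{definition}\label{def:pos}
A matrix $\Psi\in\Sp$ is \textsf{of positive type} if $\det(\Psi-I)\ne0$ and $\om(z,\Psi z)\ge0$ for all $z\in\R^{2n}$. In that case let $\theta(\Psi)$ be the largest argument, taken in $(-\pi,\pi]$, of an eigenvalue of $\Psi$. We shall see that $\theta(\Psi)>0$. Define
$$
\pp=\begin{cases}1-\cot^2\dfrac{\theta(\Psi)}{4}&\text{if $\Psi$ is of positive type},\\[1ex] 1&\text{otherwise.}\end{cases}
$$
\end{definition}

For example, $e^{\theta J}$ is of positive type for $0<\theta\le\pi$, and so are all symplectic matrices near $e^{\theta J}$ when $0<\theta<\pi$. The equality cases will be described by the following conditions on $D$ and $K$.
\begin{description}
\item[(H)] There are $\cp$-carriers $\gamma_D$ for $D$ and $\gamma_K$ for $K$ with $\gamma_D=\alpha\gamma_K+b$, where $\alpha>0$ and $b\in{\rm Ker}(\Psi-I)$.
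\item[(H$'$)] Condition (H) holds, and in addition $\om(b,\dot\gamma_K)=0$ almost everywhere.
\item[(P)] There are $\Psi$-paths $x_1,x_2$ of action zero and numbers $\alpha_1,\alpha_2>0$ such that $\gamma_D=\alpha_1x_1+\alpha_2x_2$ and $\gamma_K=x_1+x_2$ are $\cp$-carriers for $D$ and $K$, and $-J\dot x_j\in N_D(\gamma_D)\cap N_K(\gamma_K)$ almost everywhere for $j=1,2$.
\end{description}
Our first main result is the following.

\begin{theorem}\label{th:main}
Let $\Psi\in\Sp$ and $p\in\R$.
\begin{description}
\item[(i)] Inequality \eqref{BM} holds for all $D,K\in\Ko$ and all $\lambda\in(0,1)$ if and only if $p\ge\pp$.
\item[(ii)] Let $p\ge\pp$, $D,K\in\Ko$ and $\lambda\in(0,1)$. Equality in \eqref{BM} is equivalent to {\rm(H)} if $p=1$, to ``{\rm(H)} or {\rm(P)}'' if $p=\pp=0$, and to {\rm(H$'$)} in all remaining cases.
\end{description}
\end{theorem}

\begin{remark}
\begin{description}
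\item[(i)] If $\Psi$ is of positive type then $\pp\le0$. The logarithmic inequality then holds for all bodies in $\Ko$, with no symmetry or centering assumption. We have $\mathfrak p(-I)=0$, and $\mathfrak p(e^{\theta J})\to-\infty$ as $\theta\downarrow0$. The optimal exponent never lies in $(0,1)$.
\item[(ii)] In \cite[Theorem~1.1]{JL23} a necessary condition for equality is given only for $p>1$; for $\Psi=I$ and $p=1$ see \cite[Theorem~1.4]{AAO08}. The sufficient condition in \cite{JL23} allows any $\alpha\ne0$ and any $b\in{\rm Ker}(\Psi-I)$, but the restrictions in (H) and (H$'$) are needed. Indeed, for $n=1$ and $\Psi=I$ the capacity is the area. Equality then fails for a triangle $K$ and $D=-K$, and for $p>1$ it fails for two different translates of a disc.
\item[(iii)] Condition (P) is satisfied, for $n=1$ and $\Psi=-I$, by two centered rectangles with parallel sides.
\end{description}
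\end{remark}

Theorem~\ref{th:main} rests on a Minkowski type inequality, which is our second main result. Its case $p=1$ is the isoperimetric inequality of \cite[Corollary~1.6]{AAO08} and \cite[Corollary~3.6]{JL23}.

\begin{theorem}\label{th:mink}
Let $\Psi\in\Sp$, $p\ge\pp$ and $D,K\in\Ko$. Then every normalized $\cp$-carrier $\gamma:[0,1]\to\partial D$ satisfies
\begin{equation}\label{MI}
\left(\frac{\cp(K)}{\cp(D)}\right)^{1/2}\le M_p\left(\frac{h_K(-J\dot\gamma)}{h_D(-J\dot\gamma)};\,dt\right).
\end{equation}
\end{theorem}

\subsection{The classical capacity of symmetric convex bodies}

Since $\mathfrak p(I)=1$, the inequality of Artstein-Avidan and Ostrover cannot be extended to any $p<1$ on the whole of $\Ko$. Symmetry changes this. For an integer $m\ge2$ let
$$
\Psi_m=e^{2\pi J/m},\qquad p_m=\mathfrak p(\Psi_m)=1-\cot^2\frac{\pi}{2m}.
$$
Thus $p_2=0$, $p_3=-2$ and $p_4=-2-2\sqrt2$. Our third main result is:

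\begin{theorem}\label{th:sym}
Let $D,K\in\Ko$ be invariant under $\Psi_m$, and let $0<\lambda<1$ and $p\ge p_m$. Then
\begin{equation}\label{BMm}
\ce([D,K]_{p,\lambda})^{1/2}\ge M_{p,\lambda}\big(\ce(D)^{1/2},\ce(K)^{1/2}\big).
\end{equation}
In particular, all centrally symmetric $D,K\in\Ko$ satisfy
$$
\ce([D,K]_{0,\lambda})\ \ge\ \ce(D)^{1-\lambda}\,\ce(K)^{\lambda}.
$$
The exponent $p_m$ is optimal for every $m\ge2$ and $n\ge1$. The equality cases are those of Theorem~\ref{th:main} for $\Psi_m$. When $(m,p)\ne(2,0)$, this means that $D$ and $K$ have $\ce$-carriers that agree up to a positive dilation and a translation.
\end{theorem}

For $n=1$ and $m=2$ this gives another proof of the planar inequality of \cite{BLYZ}. Unlike for the volume, central symmetry cannot be weakened to having centroid $0$ when $n\ge2$ (Remark~\ref{rem:centroid}). Further consequences are in Section~\ref{sec:4.2}.

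The proofs start from Clarke's dual action principle \cite{Cl}, as do those in \cite{AAO08,JL23}. We multiply the velocity of a carrier by a positive function and regard the action as a quadratic form in that function, in the spirit of Haim-Kislev's formula for polytopes \cite{HK}. Minimality of the carrier gives this form the hyperbolic signature familiar from Hilbert's proof of the Brunn-Minkowski inequality (cf. \cite{KM}). The new point is that positivity of $\Psi$ controls the kernel of the form on the diagonal. This yields a sharp lower bound for the form, Lemma~\ref{lem:key}.

\medskip
\noindent{\bf Organization of the paper}. Section~\ref{sec:2} collects the facts on $\cp$ that we need. Theorems~\ref{th:main} and \ref{th:mink} are proved in Section~\ref{sec:3}. Section~\ref{sec:4} contains the proof of Theorem~\ref{th:sym} and two corollaries.

\section{The extended capacities and their carriers}\label{sec:2}

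Fix $\Psi\in\Sp$. From now on $\cp$ is abbreviated to $c^\Psi$. A \textsf{$\Psi$-path} is a Lipschitz map $x:[0,1]\to\R^{2n}$ with $x(1)=\Psi x(0)$. Its action, and its length with respect to $D\in\Ko$, are
$$
A(x)=\frac12\int_0^1\om(x,\dot x)\,dt,\qquad \ell_D(x)=\int_0^1h_D(-J\dot x)\,dt .
$$
Note that $\om(z,v)=\langle z,-Jv\rangle$. For two $\Psi$-paths, integration by parts gives
\begin{equation}\label{e:sym}
\int_0^1\om(x,\dot y)\,dt=\int_0^1\om(y,\dot x)\,dt .
\end{equation}
In particular, if $\Psi b=b$ then $\int_0^1\om(b,\dot x)\,dt=0$, $A(x+b)=A(x)$ and $\ell_{D+b}(x)=\ell_D(x)$.

\begin{definition}[\cite{JL19,JL23}]
A \textsf{generalized $\Psi$-characteristic} on $\partial D$ is a nonconstant $\Psi$-path $\gamma$ in $\partial D$ with $-J\dot\gamma\in N_D(\gamma)$ almost everywhere. It is a \textsf{$c^\Psi$-carrier} for $D$ if $A(\gamma)=c^\Psi(D)$.
\end{definition}

Jin and Lu allow absolutely continuous curves on any compact interval, which amounts to the same after reparametrization. The next theorem is all that we need from their work. Its first part may be taken as the definition of $c^\Psi$ on $\Ko$.

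\begin{theorem}[{\cite[Theorem~2.6 and Proposition~3.2]{JL23}}]\label{th:JL}
Let $D\in\Ko$.
\begin{description}
\item[(i)] Among the generalized $\Psi$-characteristics on $\partial D$ there is one of least positive action, and this action is $c^\Psi(D)$.
\item[(ii)] Every $\Psi$-path $x$ satisfies
\begin{equation}\label{e:iso}
4\,c^\Psi(D)\,A(x)\le\ell_D(x)^2 .
\end{equation}
\end{description}
\end{theorem}

Part (ii) is the case $p_2=1$ of the cited proposition, after scaling $x$ and translating it along ${\rm Ker}(\Psi-I)$.

A carrier $\gamma$ satisfies $\om(\gamma,\dot\gamma)=h_D(-J\dot\gamma)$ almost everywhere. Hence $\ell_D(\gamma)=2c^\Psi(D)$, and \eqref{e:iso} is an equality for $\gamma$. It follows that $c^\Psi$ is monotone, homogeneous of degree two, and invariant under translations by fixed vectors of $\Psi$. We call $\gamma$ \textsf{normalized} if
$$
\om(\gamma,\dot\gamma)=h_D(-J\dot\gamma)=2c^\Psi(D)\quad\text{a.e.}
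$$
Every carrier can be normalized by a change of parameter.

The following lemma is a form of \cite[Remark~3.4(i)]{JL23} that does not depend on the parametrization.

\begin{lemma}\label{lem:extremal}
Let $x$ be a $\Psi$-path with $A(x)>0$ for which \eqref{e:iso} is an equality, and let $\alpha=(c^\Psi(D)/A(x))^{1/2}$. Then $\alpha x+b$ is a $c^\Psi$-carrier for $D$ for some $b\in{\rm Ker}(\Psi-I)$.
\end{lemma}

\begin{proof}
After scaling we have $A(x)=c:=c^\Psi(D)$ and $\ell_D(x)=2c$. For a $\Psi$-path $\zeta$ and small $\varepsilon>0$, \eqref{e:iso} and \eqref{e:sym} give
$$
2c+\varepsilon\ell_D(\zeta)\ge\ell_D(x+\varepsilon\zeta)\ge2\big(cA(x+\varepsilon\zeta)\big)^{1/2}=2c+\varepsilon\int_0^1\langle x,-J\dot\zeta\rangle\,dt+O(\varepsilon^2).
$$
So the functional $w\mapsto\int\langle x,w\rangle$ is dominated by $w\mapsto\int h_D(w)$ on the subspace of $L^1([0,1],\R^{2n})$ formed by the functions $-J\dot\zeta$. By the Hahn-Banach theorem it has a dominated extension to $L^1$. The extension is represented by some $z\in L^\infty$ with values in $D$, and $\int\om(z-x,\dot\zeta)\,dt=0$ for all $\Psi$-paths $\zeta$.

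Loops $\zeta$ based at $0$ show that $z-x$ is a constant $b$. Arbitrary $\zeta$ then give $\om(b,(\Psi-I)v)=0$ for all $v$, that is, $\Psi b=b$. Since $\int\om(x+b,\dot x)\,dt=2c=\ell_D(x)$, we get $-J\dot x\in N_D(x+b)$ almost everywhere. In particular $x$ is locally constant on the set of times at which $x+b$ is interior to $D$. This set is therefore both open and closed. As $x$ is not constant, it is empty.
\end{proof}

When $\det(\Psi-I)\ne0$, we introduce the Cayley transform of $\Psi$ and its bilinear form:
$$
C=(\Psi+I)(\Psi-I)^{-1},\qquad S(v,w)=\om(Cv,w).
$$
For instance, $\Psi=e^{\theta J}$ gives $S(v,w)=\cot(\theta/2)\langle v,w\rangle$.

\begin{lemma}\label{lem:cayley}
Suppose that $\det(\Psi-I)\ne0$.
\begin{description}
\item[(i)] The form $S$ is symmetric, and $\Psi$ is of positive type if and only if $S\ge0$.
\item[(ii)] Each function in $L^\infty([0,1],\R^{2n})$ is the derivative of exactly one $\Psi$-path. For $\Psi$-paths $x,y$,
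\begin{equation}\label{e:kernel}
\int_0^1\om(x,\dot y)\,dt=\frac12\int_0^1\!\!\int_0^1\Big(S(\dot x(s),\dot y(t))+\sgn(t-s)\,\om(\dot x(s),\dot y(t))\Big)ds\,dt .
\end{equation}
\item[(iii)] Let $\Psi$ be of positive type and $\theta=\theta(\Psi)$. Then $0<\theta\le\pi$, and $\theta=\pi$ exactly when $S$ is degenerate. For all $v,w$,
\begin{equation}\label{e:point}
\cos\frac\theta2\,\Big(S(v,w)+|\om(v,w)|\Big)\le\sqrt{S(v,v)S(w,w)} .
\end{equation}
If $\theta<\pi$, there are vectors $a_1,a_2$ with $\om(a_1,a_2)>0$, $S(a_j,a_j)=\cot\frac\theta2$ and $S(a_1,a_2)+\om(a_1,a_2)=1/\sin\frac\theta2$.
\end{description}
\end{lemma}

\begin{proof}
{\bf (i)} Since $\Psi$ is symplectic, $S((\Psi-I)z,(\Psi-I)z')=\om(z,\Psi z')+\om(z',\Psi z)$.

{\bf (ii)} With $V=\int_0^1\dot x\,dt$, the boundary condition reads $x(0)=(\Psi-I)^{-1}V=\frac12(C-I)V$. Hence $x(t)=\frac12CV+\frac12\int_0^1\sgn(t-s)\dot x(s)\,ds$, which gives \eqref{e:kernel}.

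{\bf (iii)} The form $S$ is degenerate exactly when $-1$ is an eigenvalue of $\Psi$, that is, when $\theta=\pi$. Then \eqref{e:point} is trivial. Otherwise $S>0$, and Williamson's theorem \cite{Wi} gives linear symplectic coordinates $v=(v_1,\dots,v_n)\in\C^n$ in which
$$
S(v,w)=\sum_j\cot\frac{\theta_j}2\,\langle v_j,w_j\rangle,\qquad 0<\theta_j<\pi .
$$
In these coordinates $C$ multiplies $v_j$ by $-i\cot(\theta_j/2)$, so $\Psi$ multiplies it by $e^{i\theta_j}$. Thus $\theta=\max_j\theta_j$. Now
$$
\cot\frac{\theta_j}2\,\langle v_j,w_j\rangle+|\om(v_j,w_j)|\le\frac{|v_j||w_j|}{\sin(\theta_j/2)}\le\frac{\cot(\theta_j/2)\,|v_j||w_j|}{\cos(\theta/2)} .
$$
Summing over $j$ and using the Cauchy-Schwarz inequality gives \eqref{e:point}. Finally, take a unit vector $a_1$ in a coordinate line with $\theta_j=\theta$, and $a_2=e^{i\theta/2}a_1$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:mink}}\label{sec:3}

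\subsection{Proof of Theorem~\ref{th:mink}}

For $p<1$ the function $M_{p,\lambda}(h_D,h_K)$ need not be convex, and a carrier of $[D,K]_{p,\lambda}$ may use normals at which this function exceeds the support function. To deal with this we prove \eqref{MI} in a more flexible form.

\begin{definition}
Let $\gamma$ be a normalized carrier for $D\in\Ko$ and $c=c^\Psi(D)$. A \textsf{splitting} of $\gamma$ consists of bounded measurable maps $w_i:[0,1]\to[0,1]$ and $u_i:[0,1]\to\R^{2n}$, $1\le i\le k$, such that almost everywhere
$$
\sum_iw_i=1,\qquad -J\dot\gamma=2c\sum_iw_iu_i,\qquad \langle\gamma,u_i\rangle=h_D(u_i)=1\ \text{ whenever }w_i>0 .
$$
We give $\Omega=[0,1]\times\{1,\dots,k\}$ the probability measure $\mu$ defined by $\int f\,d\mu=\sum_i\int_0^1f(t,i)w_i(t)\,dt$, and put $u(t,i)=u_i(t)$. Functions on $\Omega$ are identified when they agree $\mu$-almost everywhere.
\end{definition}

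Theorem~\ref{th:mink} is the case $k=1$, $u_1=-J\dot\gamma/2c$ of the next proposition.

\begin{proposition}\label{prop:split}
Fix a splitting of a normalized carrier for $D$. Let $K\in\Ko$, $\phi=h_K(u)$ and $p\ge\pp$. Then
\begin{equation}\label{e:split}
\big(c^\Psi(K)/c^\Psi(D)\big)^{1/2}\le M_p(\phi;\mu).
\end{equation}
If equality holds and $\phi$ is not constant, then $p=\pp\in\{0,1\}$.
\end{proposition}

Suppose that $\Psi$ is of positive type. For $f\in L^\infty(\mu)$ let $x_f$ be the $\Psi$-path with
$$
-J\dot x_f(t)=2c\sum_if(t,i)w_i(t)u_i(t).
$$
The constant function $\mathbf 1$ gives $x_{\mathbf 1}=\gamma$. By \eqref{e:sym}, the formula
$$
Q(f,f')=\frac1{2c}\int_0^1\om(x_f,\dot x_{f'})\,dt
$$
defines a symmetric bilinear form, and $A(x_f)=c\,Q(f,f)$. Since $\langle\gamma,u\rangle=1$,
\begin{equation}\label{e:Q1}
Q(\mathbf 1,f)=\int f\,d\mu .
\end{equation}
Put $v=\sqrt c\,Ju$, and write $t_\xi$ for the first coordinate of $\xi\in\Omega$. Then \eqref{e:kernel} becomes
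\begin{equation}\label{e:Qker}
Q(f,f')=\iint\Big(S(v(\xi),v(\xi'))+\sgn(t_{\xi'}-t_\xi)\,\om(v(\xi),v(\xi'))\Big)f(\xi)f'(\xi')\,d\mu(\xi)\,d\mu(\xi').
\end{equation}
For $f\ge0$ and $K\in\Ko$, subadditivity of $h_K$ gives
\begin{equation}\label{e:len}
\ell_K(x_f)\le2c\int f\,h_K(u)\,d\mu ,
\end{equation}
and therefore, by \eqref{e:iso},
\begin{equation}\label{e:test}
c^\Psi(K)\,Q(f,f)\le c\,\Big(\int f\,h_K(u)\,d\mu\Big)^2 .
\end{equation}
Proposition~\ref{prop:split} will follow from \eqref{e:test} and a lower bound for $Q$.

\begin{lemma}\label{lem:key}
Let $\Psi$ be of positive type, $\theta=\theta(\Psi)$ and $q=1-\tan^2(\theta/4)\in[0,1)$. Every $g\in L^\infty(\mu)$ with a positive lower bound satisfies
\begin{equation}\label{e:key}
Q(g,g)\ge M_q(g;\mu)^2 .
\end{equation}
If equality holds and $g$ is not constant, then $\theta=\pi$, and $\Omega$ is the disjoint union of two sets $\Omega_\pm$ on each of which $g$ is constant and whose indicator functions satisfy $Q(\mathbf 1_{\Omega_\pm},\mathbf 1_{\Omega_\pm})=0$.
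\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\kappa=\cos(\theta/2)$, so that $1-q=(1-\kappa)/(1+\kappa)$. There are four steps.

\smallskip
\noindent{\bf Step 1}. {\it There is $y\in L^\infty(\mu)$ with $\int y\,d\mu=0$ such that the form
$$
R(f,f')=\int f\,d\mu\int f'\,d\mu-\int fy\,d\mu\int f'y\,d\mu-Q(f,f')
$$
is positive semidefinite and vanishes on the span of $\mathbf 1$ and $g$. In particular,}
\begin{equation}\label{e:factor}
Q(g,g)=\int g(1+y)\,d\mu\int g(1-y)\,d\mu .
\end{equation}
Let $N(f,f')=\int f\,d\mu\int f'\,d\mu-Q(f,f')$. Taking $K=D$ in \eqref{e:test} shows that $N(f,f)\ge0$ for $f\ge0$. By \eqref{e:Q1} we have $N(\mathbf 1,\cdot)=0$, so adding a constant to $f$ does not change $N(f,f)$. Hence $N$ is positive semidefinite on all of $L^\infty(\mu)$.

If $N(g,g)=0$, take $y=0$. Otherwise, since the kernel in \eqref{e:Qker} is bounded, there is $y\in L^\infty(\mu)$ with
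$$
\int fy\,d\mu=N(g,f)/\sqrt{N(g,g)}\qquad\forall f\in L^\infty(\mu).
$$
Then $\int y\,d\mu=0$, and $R\ge0$ by the Cauchy-Schwarz inequality for $N$. In both cases $R(\mathbf 1,\mathbf 1)=R(g,g)=0$, so $R$ vanishes on the span.

\smallskip
\noindent{\bf Step 2}. {\it Any two points $y_1,y_2$ of the essential range of $y$ satisfy $|y_j|\le1$ and}
\begin{equation}\label{e:range}
\kappa\,(1-y_1y_2)\le\sqrt{(1-y_1^2)(1-y_2^2)} .
\end{equation}
As $v$ is bounded, there are vectors $v_j$ such that $(v_j,y_j)$ lies in the essential range of $(v,y)$. Let $f_j$ be the indicator function of the set where $(v,y)$ is within $\varepsilon$ of $(v_j,y_j)$, divided by the measure of this set. Let $\varepsilon\downarrow0$. Since $\om(v_j,v_j)=0$, formula \eqref{e:Qker} gives
$$
Q(f_j,f_j)\to s_j:=S(v_j,v_j)\ge0,\qquad \limsup Q(f_1,f_2)\le S(v_1,v_2)+|\om(v_1,v_2)| .
$$
Thus $R(f_j,f_j)\to r_j:=1-y_j^2-s_j$. Step~1 gives $r_j\ge0$, and so $|y_j|\le1$. The Cauchy-Schwarz inequality for $R(f_1,f_2)$ yields in the limit
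$$
1-y_1y_2\le S(v_1,v_2)+|\om(v_1,v_2)|+\sqrt{r_1r_2}.
$$
Multiplying by $\kappa\in[0,1)$ and using \eqref{e:point}, we obtain
$$
\kappa(1-y_1y_2)\le\sqrt{s_1s_2}+\sqrt{r_1r_2}\le\sqrt{(s_1+r_1)(s_2+r_2)} ,
$$
which is \eqref{e:range}.

\smallskip
\noindent{\bf Step 3}. {\it The lemma holds for $\theta=\pi$.}
Here $q=0$. By Steps~1 and 2, both $(1+y)\mu$ and $(1-y)\mu$ are probability measures. Applying Jensen's inequality to each factor in \eqref{e:factor} gives
$$
\log Q(g,g)\ge\int(1+y)\log g\,d\mu+\int(1-y)\log g\,d\mu=2\int\log g\,d\mu .
$$
In case of equality, $g$ is constant on each of the sets $\{y>-1\}$ and $\{y<1\}$, which cover $\Omega$. If $g$ is not constant, these sets meet in a null set. Then $\Omega$ is the union of $\Omega_\pm=\{y=\pm1\}$, both of measure $1/2$. The functions $\mathbf 1_{\Omega_\pm}$ lie in the span of $\mathbf 1$ and $g$, where $R$ vanishes. Hence $Q(\mathbf 1_{\Omega_\pm},\mathbf 1_{\Omega_\pm})=\frac14-\frac14=0$.

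\smallskip
\noindent{\bf Step 4}. {\it The lemma holds for $\theta<\pi$.}
Now $0<q<1$ and $\kappa>0$. If the essential range of $y$ contained $1$ or $-1$, it would consist of that point alone by \eqref{e:range}, contradicting $\int y\,d\mu=0$. So $y=\tanh\sigma$ for a bounded function $\sigma$. Let $\sigma_-$ and $\sigma_+$ be its essential infimum and supremum. Then \eqref{e:range} says that
\begin{equation}\label{e:osc}
\cosh(\sigma_+-\sigma_-)\le1/\kappa .
\end{equation}
For $0\le\tau\le1$ define
$$
H=1+\tau(g^q-1),\qquad X_\pm=\int H^{1/q}(1\pm y)\,d\mu,\qquad F(\tau)=(X_+X_-)^{q/2}.
$$
Then $F(0)=1$, $F'(0)=\int g^q\,d\mu-1$ and $F(1)=Q(g,g)^{q/2}$. It suffices to show that $F''\ge0$, and that $F''\not\equiv0$ unless $g$ is constant.

Consider the probability measures $\mu_\pm=X_\pm^{-1}H^{1/q}(1\pm y)\mu$ and $\nu=\frac12(\mu_++\mu_-)$, all equivalent to $\mu$. Since $(1+y)/(1-y)=e^{2\sigma}$, we have
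$$
\mu_\pm=(1\pm\eta)\nu,\qquad\text{where}\quad\eta=\tanh(\sigma-\sigma_0),\quad \sigma_0=\tfrac12\log(X_+/X_-).
$$
As $\int\eta\,d\nu=0$, the numbers $d_+=\sigma_+-\sigma_0$ and $d_-=\sigma_0-\sigma_-$ are nonnegative. Integrating the inequality $(\tanh d_+-\eta)(\eta+\tanh d_-)\ge0$, as in \cite{BD}, and using \eqref{e:osc}, we find
\begin{equation}\label{e:var}
\int\eta^2d\nu\le\tanh d_+\tanh d_-=\frac{\cosh(d_++d_-)-\cosh(d_+-d_-)}{\cosh(d_++d_-)+\cosh(d_+-d_-)}\le\frac{1-\kappa}{1+\kappa}=1-q .
\end{equation}
The last inequality is strict unless $d_+=d_-$.

Put $\chi=(g^q-1)/H$, $\bar\chi=\int\chi\,d\nu$ and $\delta=\int\chi\eta\,d\nu=\int(\chi-\bar\chi)\eta\,d\nu$. Differentiating in $\tau$ gives
$$
\frac{X_\pm'}{X_\pm}=\frac{\bar\chi\pm\delta}q,\qquad \frac{X_\pm''}{X_\pm}=\frac{1-q}{q^2}\int\chi^2\,d\mu_\pm .
$$
Hence $(\log F)'=\bar\chi$ and $q(\log F)''=(1-q)\int\chi^2d\nu-\bar\chi^2-\delta^2$. Therefore
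$$
q\,\frac{F''}F=(1-q)\int(\chi-\bar\chi)^2d\nu-\delta^2\ \ge\ 0
$$
by the Cauchy-Schwarz inequality and \eqref{e:var}.

Suppose that $g$ is not constant and $F''\equiv0$. For every $\tau$ the function $\chi$ is then nonconstant, so $\delta\ne0$ and equality holds throughout \eqref{e:var}. Thus $\sigma_0=(\sigma_++\sigma_-)/2$ does not depend on $\tau$. But $\sigma_0'=\delta/q\ne0$, a contradiction.
\end{proof}

\begin{remark}
If $y$ takes two opposite values with equal probability, Step~4 is Borell's reverse hypercontractive two-point inequality \cite{Bo}. The bound in \eqref{e:var} is the square of Birkhoff's contraction coefficient \cite{Bi}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
By the strict monotonicity of $M_p$ we may assume that $p=\pp$. If $\Psi$ is not of positive type, then $p=1$, and \eqref{e:split} follows from \eqref{e:iso} because $A(\gamma)=c$ and $\ell_K(\gamma)\le2c\int\phi\,d\mu$.

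If $\Psi$ is of positive type, the number $q$ of Lemma~\ref{lem:key} equals $p/(p-1)$. Take $g=\phi^{p-1}$. Then $\int g\phi\,d\mu=M_p(\phi;\mu)M_q(g;\mu)$, also when $p=q=0$. By \eqref{e:key} and \eqref{e:test},
\begin{equation}\label{e:chain}
c^\Psi(K)\,M_q(g;\mu)^2\le c^\Psi(K)\,Q(g,g)\le c\,M_p(\phi;\mu)^2M_q(g;\mu)^2 .
\end{equation}
This is \eqref{e:split}. If equality holds and $\phi$ is not constant, Lemma~\ref{lem:key} gives $\theta(\Psi)=\pi$, that is, $p=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: the inequality and its equality cases}

Let $p\ge\pp$, $L=[D,K]_{p,\lambda}$ and $c=c^\Psi(L)$. Fix a normalized carrier $\gamma$ for $L$. Steps~1 and 2 below adapt to carriers the passage from the $L_p$ Minkowski inequality to the $L_p$ Brunn-Minkowski inequality in \cite{BLYZ}.

\smallskip
\noindent{\bf Step 1}. {\it The carrier $\gamma$ has a splitting for which $\phi_D:=h_D(u)$ and $\phi_K:=h_K(u)$ satisfy}
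\begin{equation}\label{e:active}
M_{p,\lambda}(\phi_D,\phi_K)=1 .
\end{equation}
The set $\Sigma=\{z\ne0\,|\,M_{p,\lambda}(h_D(z),h_K(z))=1\}$ is compact and meets every ray from $0$. By definition $L$ is its polar set, so $L^\circ=\conv\Sigma$. By Carath\'eodory's theorem, the map $(w_i,u_i)_{i}\mapsto\sum_iw_iu_i$ from the product of the standard $2n$-simplex and $\Sigma^{2n+1}$ onto $L^\circ$ is surjective. Being a continuous surjection between compact metric spaces, it has a Borel right inverse.

Applying this inverse to $-J\dot\gamma(t)/2c\in L^\circ$ gives measurable $w_i$ and $u_i\in\Sigma$ with $-J\dot\gamma=2c\sum_iw_iu_i$. Now $\langle\gamma,u_i\rangle\le h_L(u_i)\le1$ and $\sum_iw_i\langle\gamma,u_i\rangle=1$. So $\langle\gamma,u_i\rangle=h_L(u_i)=1$ whenever $w_i>0$.

\smallskip
\noindent{\bf Step 2}. {\it Inequality \eqref{BM} holds.}
For $E\in\{D,K\}$ put $\alpha_E=(c^\Psi(E)/c)^{1/2}$. Proposition~\ref{prop:split}, applied to the splitting of Step~1, gives
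\begin{equation}\label{e:two}
\alpha_E\le M_p(\phi_E;\mu),\qquad E=D,K .
\end{equation}
Two means of the same order commute. So by \eqref{e:active},
$$
M_{p,\lambda}(\alpha_D,\alpha_K)\le M_{p,\lambda}\big(M_p(\phi_D;\mu),M_p(\phi_K;\mu)\big)=M_p\big(M_{p,\lambda}(\phi_D,\phi_K);\mu\big)=1 .
$$
This is \eqref{BM}.

\smallskip
\noindent{\bf Step 3}. {\it The conditions in {\rm(ii)} are necessary.}
If equality holds in \eqref{BM}, then both inequalities \eqref{e:two} are equalities. By \eqref{e:active}, either both $\phi_D$ and $\phi_K$ are constant or neither is.

Suppose first that $p=1$ or that both are constant. Then $\int\phi_E\,d\mu=\alpha_E$. Since
\begin{equation}\label{e:pt}
h_E(-J\dot\gamma)\le2c\sum_iw_ih_E(u_i),
\end{equation}
we get $\ell_E(\gamma)\le2c\alpha_E=2(c^\Psi(E)A(\gamma))^{1/2}$. So \eqref{e:iso} is an equality for $E$ and $\gamma$, and \eqref{e:pt} is an equality almost everywhere. By Lemma~\ref{lem:extremal}, $E$ has a carrier $\gamma_E=\alpha_E\gamma+b_E$ with $\Psi b_E=b_E$. This gives (H), with $\alpha=\alpha_D/\alpha_K$ and $b=b_D-\alpha b_K$. If the functions $\phi_E$ are constant, then moreover
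$$
2c\alpha_E=h_E(-J\dot\gamma)=\om(\gamma_E,\dot\gamma)=2c\alpha_E+\om(b_E,\dot\gamma)\quad\text{a.e.},
$$
and (H$'$) follows.

By Proposition~\ref{prop:split}, the only other possibility is that $p=\pp=0$ and neither function is constant. Then \eqref{e:chain}, for the carrier of $L$ and the body $E$, consists of equalities, with $g=1/\phi_E$. For $E=D$, Lemma~\ref{lem:key} gives sets $\Omega_\pm$ on which $\phi_D$ is constant. By \eqref{e:active}, $\phi_K$ is constant on them too. The paths $x_\pm=x_{\mathbf 1_{\Omega_\pm}}$ have action zero.

Fix $E\in\{D,K\}$ and let $g_\pm$ be the values of $g=1/\phi_E$ on $\Omega_\pm$. By \eqref{e:iso} and \eqref{e:len},
$$
2\big(c^\Psi(E)A(x_g)\big)^{1/2}\le\ell_E(x_g)\le g_+\ell_E(x_+)+g_-\ell_E(x_-)\le2c\int g\phi_E\,d\mu ,
$$
and the two ends are equal. As ${\rm Ker}(\Psi-I)=0$, Lemma~\ref{lem:extremal} shows that a positive multiple $\gamma_E$ of $x_g=g_+x_++g_-x_-$ is a carrier for $E$. Furthermore,
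$$
\sum_\pm g_\pm\int_0^1\om(\gamma_E,\dot x_\pm)\,dt=\ell_E(x_g)=\sum_\pm g_\pm\ell_E(x_\pm).
$$
Since $\om(\gamma_E,\dot x_\pm)\le h_E(-J\dot x_\pm)$, this forces $-J\dot x_\pm\in N_E(\gamma_E)$ almost everywhere. So (P) holds, with suitable positive multiples of $x_+$ and $x_-$ as $x_1$ and $x_2$.

\smallskip
\noindent{\bf Step 4}. {\it The conditions in {\rm(ii)} are sufficient.}
Assume (H). Then $c^\Psi(D)=\alpha^2c^\Psi(K)$ and
$$
h_D(-J\dot\gamma_K)=\om(\gamma_D,\dot\gamma_K)=\alpha\,h_K(-J\dot\gamma_K)+\om(b,\dot\gamma_K).
$$
The last term has integral zero. It vanishes under (H$'$), and also when $\pp=0$, since then $b=0$. As $h_L\le M_{p,\lambda}(h_D,h_K)$, in each of the cases listed in (ii) we obtain
$$
\ell_L(\gamma_K)\le2c^\Psi(K)\,M_{p,\lambda}(\alpha,1).
$$
By \eqref{e:iso}, $c^{1/2}\le M_{p,\lambda}(\alpha,1)\,c^\Psi(K)^{1/2}$. This is the reverse of \eqref{BM}.

Finally assume (P) and $p=0$. Let $B=\int_0^1\om(x_1,\dot x_2)\,dt$. By \eqref{e:sym}, $A(s_1x_1+s_2x_2)=s_1s_2B$. So $c^\Psi(K)=B$ and $c^\Psi(D)=\alpha_1\alpha_2B$. The condition on the normal cones gives
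$$
\ell_K(x_1)=\ell_K(x_2)=B,\qquad\ell_D(x_1)=\alpha_2B,\qquad\ell_D(x_2)=\alpha_1B .
$$
By H\"older's inequality, $\ell_L(x_j)\le\ell_D(x_j)^{1-\lambda}\ell_K(x_j)^\lambda$. Hence $z=\alpha_1^{1-\lambda}x_1+\alpha_2^{1-\lambda}x_2$ satisfies $\ell_L(z)\le2(\alpha_1\alpha_2)^{1-\lambda}B=2A(z)$. By \eqref{e:iso}, $c\le A(z)=c^\Psi(D)^{1-\lambda}c^\Psi(K)^\lambda$. \qed

\subsection{Proof of Theorem~\ref{th:main}: optimality of the exponent}\label{sec:3.3}

Assume that \eqref{BM} holds with $\lambda=1/2$ for all $D,K\in\Ko$. We must show that $p\ge\pp$. Write $M=M_{p,1/2}$. When $\Psi$ has no nonzero fixed vector, we test \eqref{BM} on large pieces of wedges.

\begin{lemma}\label{lem:wedge}
Let $\det(\Psi-I)\ne0$ and $\om(a_1,a_2)>0$. Let $G$ be the symmetric $2\times2$ matrix with
$$
G_{jj}=S(a_j,a_j),\qquad G_{12}=S(a_1,a_2)+\om(a_1,a_2),
$$
and suppose that $\det G<0$. Define
$$
\Gamma(h)=h^tG^{-1}h=\frac{2G_{12}h_1h_2-G_{22}h_1^2-G_{11}h_2^2}{|\det G|},
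$$
$$
\mathcal C=\{h\in(0,\infty)^2\,|\,G_{12}h_2>G_{22}h_1,\ G_{12}h_1>G_{11}h_2\}.
$$
If $h$, $h'$ and $h''=(M(h_1,h_1'),M(h_2,h_2'))$ lie in $\mathcal C$, then
\begin{equation}\label{e:wedge}
\Gamma(h'')^{1/2}\ge M\big(\Gamma(h)^{1/2},\Gamma(h')^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $h\in\mathcal C$, the vector $\beta=G^{-1}h$ has positive entries, and $\Gamma(h)=\beta^tG\beta=\beta\cdot h>0$. Let $W_h=\{x\,|\,\langle x,-Ja_j\rangle\le h_j,\ j=1,2\}$.

Consider the $\Psi$-path which moves first by $\beta_1a_1$ and then by $\beta_2a_2$. By \eqref{e:kernel} its action is $\Gamma(h)/4$. If $L\in\Ko$ lies in $W_h$, its $L$-length is at most $\beta\cdot h=\Gamma(h)$. So \eqref{e:iso} gives
\begin{equation}\label{e:up}
c^\Psi(L)\le\Gamma(h)\quad\text{whenever }L\subset W_h .
\end{equation}

Next let $D_{h,r}=W_h\cap\{|x|\le r\}$ and $c_r=c^\Psi(D_{h,r})$. Divide a normalized carrier for $D_{h,r}$ by $2c_r$. The resulting path $x$ satisfies $4A(x)=1/c_r$ and
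$$
\dot x\in JD_{h,r}^\circ=\conv\big(\{a_1/h_1,\,a_2/h_2\}\cup\{|z|\le1/r\}\big)\quad\text{a.e.}
$$
Projecting $\dot x$ to the nearest point of the triangle with vertices $0$, $a_1/h_1$, $a_2/h_2$, we can write $\dot x=f_1a_1+f_2a_2+e$. Here $f_j\ge0$ are measurable, $f_1h_1+f_2h_2\le1$ and $|e|\le1/r$. Put $\beta_j'=\int_0^1f_j\,dt$ and $V=\beta'_1a_1+\beta'_2a_2$. Then \eqref{e:kernel} gives
$$
4A(x)=S(V,V)+2\om(a_1,a_2)\iint\sgn(t-s)f_1(s)f_2(t)\,ds\,dt+O(1/r)\le\beta'^{\,t}G\beta'+O(1/r).
$$
Since $\det G<0$, we have $(\beta'^{\,t}G\beta')(\beta^tG\beta)\le(\beta'^{\,t}G\beta)^2=(\beta'\cdot h)^2\le1$. Hence $1/c_r\le1/\Gamma(h)+O(1/r)$. Together with \eqref{e:up}, this shows that $c_r\to\Gamma(h)$ as $r\to\infty$.

Finally $[D_{h,r},D_{h',r}]_{p,1/2}\subset W_{h''}$. Apply \eqref{BM} and \eqref{e:up} to this combination and let $r\to\infty$.
\end{proof}

We now distinguish four cases.

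\smallskip
\noindent{\bf Case 1}. {\it $\Psi$ is of positive type and $\theta=\theta(\Psi)<\pi$.}
Take $a_1,a_2$ from Lemma~\ref{lem:cayley}(iii) and put $\kappa=\cos(\theta/2)$. Then $\det G=-1$, the cone $\mathcal C$ is a neighborhood of $(1,1)$, and $\Gamma(h)$ is a positive multiple of
\begin{equation}\label{e:poly}
2h_1h_2-\kappa(h_1^2+h_2^2).
\end{equation}
For $h=(1+\varepsilon,1-\varepsilon)$ and $h'=(1-\varepsilon,1+\varepsilon)$, inequality \eqref{e:wedge} reads
\begin{equation}\label{e:eps}
M(1+\varepsilon,1-\varepsilon)^2\ge1-\frac{1+\kappa}{1-\kappa}\,\varepsilon^2=1-\varepsilon^2\cot^2\frac\theta4 .
\end{equation}
The left side is $1-(1-p)\varepsilon^2+O(\varepsilon^4)$. Hence $p\ge1-\cot^2(\theta/4)$.

\smallskip
\noindent{\bf Case 2}. {\it $\Psi$ is of positive type and $\theta(\Psi)=\pi$.}
Take a unit vector $a_1$ in the kernel of $S$, and $a_2=Ja_1$. Then $G_{11}=0$, $G_{12}=1$ and $\Gamma(h)=2h_1h_2-G_{22}h_1^2$. For small $\varepsilon>0$ the lemma applies to $h=(\varepsilon,2)$ and $h'=(2\varepsilon,1)$. Dividing \eqref{e:wedge} by $\sqrt\varepsilon$ and letting $\varepsilon\downarrow0$, we get $M(1,2)\ge\sqrt2$. Hence $p\ge0$.

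\smallskip
\noindent{\bf Case 3}. {\it $\det(\Psi-I)\ne0$ and $\Psi$ is not of positive type.}
Take a unit vector $a_1$ with $G_{11}=S(a_1,a_1)<0$, and put $a_2=-a_1+sJa_1$ with $s>0$. Then
$$
\om(a_1,a_2)=s,\qquad S(a_1,a_2)=|G_{11}|+O(s),\qquad G_{11}G_{22}-S(a_1,a_2)^2=O(s^2).
$$
So $\det G=-2s|G_{11}|+O(s^2)$. Fix $s$ so small that $\det G<0$ and $G_{12}>0$. For small $\varepsilon>0$ we have $(\varepsilon,1)\in\mathcal C$ and
$$
\Gamma(\varepsilon,1)^{1/2}=k_0+k_1\varepsilon+O(\varepsilon^2)\qquad\text{with }k_0,k_1>0 .
$$
For $h=(\varepsilon,1)$ and $h'=(2\varepsilon,1)$, inequality \eqref{e:wedge} becomes $k_0+k_1M(1,2)\varepsilon\ge k_0+\frac32k_1\varepsilon+O(\varepsilon^2)$. Thus $M(1,2)\ge3/2$, and $p\ge1$.

\smallskip
\noindent{\bf Case 4}. {\it $\Psi e=e$ for some unit vector $e$.}
Let $B$ be the closed unit ball and $D=B\cap\{|\langle x,e\rangle|\le\varepsilon\}$, where $0<\varepsilon<\min\{1,c^\Psi(B)/4\}$. The loop based at $0$ with successive sides $\varepsilon e$, $Je$, $-\varepsilon e$, $-Je$ is a $\Psi$-path with action $\varepsilon$ and $D$-length $4\varepsilon$. By \eqref{e:iso}, $c^\Psi(D)\le4\varepsilon<c^\Psi(B)$.

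Let $\gamma$ be a carrier for $D$. The functions $h_D$ and $h_B$ agree on $e^\perp$. If $-J\dot\gamma$ were orthogonal to $e$ almost everywhere, we would have $\ell_B(\gamma)=\ell_D(\gamma)$, and \eqref{e:iso} would give $c^\Psi(B)\le c^\Psi(D)$. So $\langle-J\dot\gamma,e\rangle\ne0$ on a set of positive measure.

The bodies $D_\pm=D\pm\frac\varepsilon2e$ lie in $\Ko$ and have the same capacity as $D$. Suppose that $p<1$, and let $L=[D_+,D_-]_{p,1/2}$. Then $h_L\le h_D$, with strict inequality outside $e^\perp$. Hence $\ell_L(\gamma)<\ell_D(\gamma)$, and \eqref{e:iso} gives $c^\Psi(L)<c^\Psi(D)$. This contradicts \eqref{BM}, so $p\ge1$.

The proof of Theorem~\ref{th:main} is complete. \qed

\section{Proof of Theorem~\ref{th:sym} and corollaries}\label{sec:4}

\subsection{Proof of Theorem~\ref{th:sym}}

The following lemma is essentially due to Akopyan and Karasev \cite[Section~2.1]{AK}, who showed that the minimal closed characteristics of a smooth, strictly convex, $\Psi_m$-invariant body are $\Psi_m$-invariant. We repeat their cutting argument in our notation, for general convex bodies.

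\begin{lemma}\label{lem:AK}
If $D\in\Ko$ is invariant under $\Psi_m$, then $\ce(D)=m\,c^{\Psi_m}(D)$.
\end{lemma}

\begin{proof}
If $x$ is a $c^{\Psi_m}$-carrier for $D$, the paths $x,\Psi_mx,\dots,\Psi_m^{m-1}x$ join to form a closed generalized characteristic. So $\ce(D)\le m\,c^{\Psi_m}(D)$.

Conversely, let $\gamma$ be a normalized $\ce$-carrier and $c=\ce(D)$. Put $z_j=\gamma(j/m)$. For $0\le j<m$, let $x_j$ be the $\Psi_m$-path with $\dot x_j(t)=\frac1m\dot\gamma(\frac{j+t}m)$. Then $\ell_D(x_j)=2c/m$. With $I_j=\frac12\iint_{s<t}\om(\dot x_j(s),\dot x_j(t))\,ds\,dt$, formula \eqref{e:kernel} and direct integration give
$$
A(x_j)=I_j+\frac14\cot\frac\pi m\,|z_{j+1}-z_j|^2,\qquad c=A(\gamma)=\sum_jI_j+\frac12\sum_j\om(z_j,z_{j+1}).
$$
Write $z_j=\sum_{k=0}^{m-1}e^{2\pi ijk/m}\hat z_k$ with $\hat z_k\in\C^n$. Then
\begin{align*}
\frac12\sum_j\om(z_j,z_{j+1})&=m\sum_k\sin\frac{\pi k}m\cos\frac{\pi k}m\,|\hat z_k|^2\\
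&\le m\cot\frac\pi m\sum_k\sin^2\frac{\pi k}m\,|\hat z_k|^2=\frac14\cot\frac\pi m\sum_j|z_{j+1}-z_j|^2 .
\end{align*}
So $\sum_jA(x_j)\ge c$. Summing \eqref{e:iso} over the paths $x_j$ gives $4c^{\Psi_m}(D)\,c\le m(2c/m)^2$, that is, $m\,c^{\Psi_m}(D)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
The body $[D,K]_{p,\lambda}$ is invariant under $\Psi_m$. By Lemma~\ref{lem:AK}, inequality \eqref{BMm} is therefore the same as \eqref{BM} for $\Psi_m$, and Theorem~\ref{th:main} applies. If $(m,p)\ne(2,0)$, the condition for equality is (H) for $\Psi_m$, which does not involve $p$. So equality holds in \eqref{BMm} for $p$ if and only if it holds for $p=1$. By Theorem~\ref{th:main} with $\Psi=I$, this is equivalent to (H) for $\ce$-carriers.

It remains to prove optimality. Let $P\subset\C$ be a convex body with $0$ in its interior, and let $|P|=\ce(P)$ be its area. Testing \eqref{e:iso} on $\partial P\times\{0\}$ shows that
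\begin{equation}\label{e:cyl}
\ce(L)\le|P|\quad\text{if }L\subset P\times\C^{n-1}.
\end{equation}
Action and length are additive over the factors of a symplectic product. So \eqref{e:iso} for the two factors gives
\begin{equation}\label{e:prod}
\ce(P\times\{|w|\le r\})=|P|\quad\text{if }\pi r^2\ge|P| .
\end{equation}
For $h$ near $(1,1)$, let $P_h$ be the $2m$-gon with outer normals $e^{\pi ik/m}$, $0\le k<2m$, whose support numbers are alternately $h_1$ and $h_2$. It is invariant under $\Psi_m$, and
$$
|P_h|=\frac m{\sin(\pi/m)}\Big(2h_1h_2-\cos\frac\pi m\,(h_1^2+h_2^2)\Big).
$$
This is a multiple of \eqref{e:poly} with $\theta=2\pi/m$. Let $D$ and $K$ be the products of $P_{(1+\varepsilon,1-\varepsilon)}$ and $P_{(1-\varepsilon,1+\varepsilon)}$ with a large ball in $\C^{n-1}$. Then $[D,K]_{p,1/2}\subset P_{(t,t)}\times\C^{n-1}$, where $t=M_{p,1/2}(1+\varepsilon,1-\varepsilon)$. By \eqref{e:cyl} and \eqref{e:prod}, inequality \eqref{BMm} implies \eqref{e:eps}. Hence it implies $p\ge p_m$.
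\end{proof}

\begin{remark}\label{rem:centroid}
For $n\ge2$ and any $p<1$, inequality \eqref{BMm} fails for some bodies with centroid $0$. Let
$$
D_0=\{(s+it,w)\in\C\times\C^{n-1}\,|\,|s|\le1,\ |t|\le1,\ |w|\le3+s\}.
$$
By \eqref{e:cyl} and \eqref{e:prod}, $\ce(D_0)=4$. The centroid of $D_0$ is $(s_0,0)$ for some $s_0\in(0,1)$. The bodies $D=D_0-(s_0,0)$ and $K=-D$ have centroid $0$ and capacity $4$. But \eqref{e:cyl} gives $\ce([D,K]_{p,1/2})\le4M_{p,1/2}(1-s_0,1+s_0)<4$.
\end{remark}

\subsection{Two consequences}\label{sec:4.2}

The first is an analogue for capacities of the (B)-property of the Gaussian measure \cite{CFM}. It complements the results on intersections of translates in \cite[Corollary~1.8]{AAO08} and \cite[Corollary~3.5]{JL23}.

\begin{corollary}
Let $D,K\in\Ko$. If $\Psi$ is of positive type, then $t\mapsto\cp(e^tD\cap K)$ is log-concave on $\R$. If $D$ and $K$ are centrally symmetric, the same is true of $t\mapsto\ce(e^tD\cap K)$.
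\end{corollary}

\begin{proof}
By definition, $[e^sD\cap K,\,e^tD\cap K]_{0,\lambda}\subset e^{(1-\lambda)s+\lambda t}D\cap K$. Apply Theorem~\ref{th:main} or Theorem~\ref{th:sym} with $p=0$, and use monotonicity.
\end{proof}

The second is the Minkowski type inequality for the classical capacity.

\begin{corollary}
Let $D,K\in\Ko$ be invariant under $\Psi_m$ and let $p\ge p_m$. Then $D$ has a normalized $\ce$-carrier $\gamma$ with $\gamma(t+1/m)=\Psi_m\gamma(t)$, and every such carrier satisfies
$$
\left(\frac{\ce(K)}{\ce(D)}\right)^{1/2}\le M_p\left(\frac{h_K(-J\dot\gamma)}{h_D(-J\dot\gamma)};\,dt\right).
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:AK}, such carriers are exactly the loops obtained by joining the $m$ rotated copies of a normalized $c^{\Psi_m}$-carrier. The quotient on the right has period $1/m$. So the claim follows from Theorem~\ref{th:mink} and Lemma~\ref{lem:AK}.
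\end{proof}

For $n=1$, let $S_D$ be the surface area measure of $D$. The corollary then says that planar bodies with $m$-fold rotational symmetry, $m\ge3$, satisfy
$$
\left(\frac{|K|}{|D|}\right)^{1/2}\le\left(\frac1{2|D|}\int_{S^1}h_K^{\,p_m}h_D^{\,1-p_m}\,dS_D\right)^{1/p_m}.
$$
When $m=3$ and $D$ is a disc, this is the Blaschke-Santal\'o inequality $|K||K^\circ|\le\pi^2$ for such bodies $K$.

\begin{thebibliography}{99}

\bibitem{AK} A. Akopyan and R. Karasev, Estimating symplectic capacities from lengths of closed curves on the unit spheres, arXiv:1801.00242.

\bibitem{AAO08} S. Artstein-Avidan and Y. Ostrover, A Brunn-Minkowski inequality for symplectic capacities of convex domains, {\it Int. Math. Res. Not.} (2008); arXiv:0712.2631.

\bibitem{BD} R. Bhatia and C. Davis, A better bound on the variance, {\it Amer. Math. Monthly} {\bf 107} (2000), 353--357.

\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, {\it Trans. Amer. Math. Soc.} {\bf 85} (1957), 219--227.

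\bibitem{Bo} C. Borell, Positivity improving operators and hypercontractivity, {\it Math. Z.} {\bf 180} (1982), 225--234.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, The log-Brunn-Minkowski inequality, {\it Adv. Math.} {\bf 231} (2012), 1974--1997.

\bibitem{Ch26} G. Chen, On Gutt-Hutchings capacities of Minkowski sums and products of convex domains, arXiv:2611.26118.

\bibitem{Cl} F. Clarke, A classical variational principle for periodic Hamiltonian trajectories, {\it Proc. Amer. Math. Soc.} {\bf 76} (1979), 186--188.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, {\it J. Funct. Anal.} {\bf 214} (2004), 410--427.

\bibitem{HK} P. Haim-Kislev, On the symplectic size of convex polytopes, {\it Geom. Funct. Anal.} {\bf 29} (2019), 440--463.

\bibitem{JL19} R. Jin and G. Lu, Generalizations of Ekeland-Hofer and Hofer-Zehnder symplectic capacities and applications, arXiv:1903.01116.

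\bibitem{JL23} R. Jin and G. Lu, A Brunn-Minkowski type inequality for extended symplectic capacities of convex domains and length estimate for a class of billiard trajectories, arXiv:2302.12102.

\bibitem{KL} E. Kerman and Y. Liang, Higher index capacities do not satisfy the symplectic Brunn-Minkowski inequality, arXiv:2010.13603.

\bibitem{KM} A. V. Kolesnikov and E. Milman, Local $L^p$-Brunn-Minkowski inequalities for $p<1$, {\it Mem. Amer. Math. Soc.} {\bf 277} (2022); arXiv:1711.01089.

\bibitem{LLS} Y. Liu, X. Lu and Q. Sun, A unified approach to logarithmic Brunn-Minkowski inequalities and logarithmic Minkowski problems for geometric functionals, arXiv:2611.33043.

\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong, The centered logarithmic Brunn-Minkowski inequality, arXiv:2610.10152.

\bibitem{OAI} OpenAI, The logarithmic Brunn-Minkowski conjecture, preprint, September 23, 2026, \texttt{github.com/openai/math}.

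\bibitem{Wi} J. Williamson, On the algebraic problem concerning the normal forms of linear dynamical systems, {\it Amer. J. Math.} {\bf 58} (1936), 141--163.

\bibitem{XL} D. Xi and G. Leng, Dar's conjecture and the log-Brunn-Minkowski inequality, {\it J. Differential Geom.} {\bf 103} (2016), 145--189.

\end{thebibliography}

\end{document}
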